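\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\DeclareMathOperator{\Symm}{Sym}
\DeclareMathOperator{\DP}{DP}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Nilpotent covers of symmetric groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gill, Kimeu and Short that $S_n$ has exactly one minimal cover by maximal nilpotent subgroups. The proof is an induction on $n$, in which one passes to the orbits of a central element of prime order. It needs no description of the maximal nilpotent subgroups of $S_n$, or of its Sylow subgroups. We also recover the number of conjugacy classes in the cover, the formula for its size, and the equality of that size with the largest size of a non-nilpotent subset.
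\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that the minimal nilpotent cover of the symmetric group $S_n$, found by Gill, Kimeu and Short \cite{GKS}, can be obtained without knowing the structure of its members.

We recall the terminology of \cite{GKS}. Let $G$ be a finite group. A family of nilpotent subgroups with union $G$ is a \emph{nilpotent cover}. It is \emph{minimal} if its size is the least possible, and this size is written $\Sigma_N(G)$. It is \emph{normal} if it is closed under conjugation, and $\Gamma_N(G)$ is the least number of conjugacy classes of subgroups that make up a normal nilpotent cover. A subset of $G$ is \emph{non-nilpotent} if no two distinct elements of it generate a nilpotent group, and $\sigma_N(G)$ is the largest size of such a subset. A nilpotent subgroup meets a non-nilpotent subset at most once, so $\sigma_N(G)\leq\Sigma_N(G)$.

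Write $\DP(n)$ for the set of partitions of $n$ into distinct parts. We say that a permutation has \emph{distinct type} if no two of its cycles have the same length, where fixed points count as cycles of length $1$. Let $\M$ consist of those maximal nilpotent subgroups of $S_n$ that contain an element of distinct type. The main theorem of \cite{GKS} is as follows.

\begin{thm}[{\cite[Theorem 1.1]{GKS}}]\label{t: main}
For every $n\geq1$, the family $\M$ is a minimal nilpotent cover of $S_n$, and no other minimal nilpotent cover consists of maximal nilpotent subgroups.
\end{thm}

As in \cite{GKS}, the crux is that an element $g$ of distinct type belongs to only one maximal nilpotent subgroup. There this is proved by determining the subgroup. Here we show directly that the nilpotent subgroups containing $g$ generate a nilpotent group. The reason is that, when $g$ is an $n$-cycle and $p$ is a prime dividing $n$, the element $g^{n/p}$ is central in all of them.

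We also reprove the two corollaries that accompany the theorem.

\begin{cor}[{\cite[Corollary 1.2]{GKS}}]\label{c: classes}
The cover $\M$ is normal, it consists of $|\DP(n)|$ conjugacy classes, and $\Gamma_N(S_n)=|\DP(n)|$.
\end{cor}

For a positive integer $t$ with prime factorisation $p_1^{a_1}\dotsb p_\ell^{a_\ell}$, put
\[
\nu(t)=\prod_{i=1}^{\ell}(p_i-1)^{a_i}p_i^{e_i},\qquad\text{where } e_i=\frac{p_i^{a_i}-1}{p_i-1}.
\]
In particular $\nu(1)=1$.

\begin{cor}[{\cite[Corollary 1.3]{GKS}}]\label{c: count}
For every $n\geq 1$,
\[
\Sigma_N(S_n)=\sigma_N(S_n)=\sum_{T\in\DP(n)}\frac{n!}{\prod_{t\in T}\nu(t)}.
\]
\end{cor}

For example, the partitions $\{1,2,3\}$, $\{1,5\}$, $\{2,4\}$ and $\{6\}$ give $\Sigma_N(S_6)=60+36+45+60=201$.

Section~\ref{s: main} contains the whole proof of Theorem~\ref{t: main}, and Section~\ref{s: count} deduces the corollaries. In Section~\ref{s: earlier} we compare the argument with earlier work. The separate results of \cite{GKS} on alternating groups are not treated here.

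\section{Minimal nilpotent covers of symmetric groups}\label{s: main}

Besides Sylow's theorems, we use only the following textbook facts. Nilpotency passes to subgroups, quotients and finite direct products. A finite group is nilpotent if and only if its Sylow subgroups are normal, and it then has a central element of order $p$ for each prime $p$ dividing its order. The only elements of $S_n$ that commute with an $n$-cycle are its powers.

By the orbits of a permutation $g$ we mean those of $\langle g\rangle$. Any permutation that commutes with $g$ permutes these orbits.

\begin{lem}\label{l: centre}
Let $N$ be a transitive nilpotent subgroup of $S_n$ that contains an element $g$ of distinct type. Then
\begin{enumerate}
\item $g$ is an $n$-cycle;
\item $|N|$ and $n$ have the same prime divisors;
\item $g^{n/p}$ is central in $N$ for each such prime $p$.
\end{enumerate}
\end{lem}

\begin{proof}
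We use induction on $n$, the case $n=1$ being trivial. Let $n>1$. By transitivity, $n$ divides $|N|$. Let $p$ be any prime dividing $|N|$, and let $z$ be a central element of $N$ of order $p$. The group $N$ permutes the orbits of $z$ transitively, so they all have size $p$. Thus $p$ divides $n$, which proves (ii).

Next, $z$ permutes the orbits of $g$. These have different sizes, so $z$ preserves each of them. An orbit of $g$ of size $t$ is therefore a union of $t/p$ orbits of $z$, which $g$ permutes in a single cycle. Hence the permutation induced by $g$ on the $n/p$ orbits of $z$ has distinct type, and it has as many cycles as $g$. By induction, applied to the group induced by $N$ on the orbits of $z$, it has just one cycle. This proves (i).

It follows that $z$ is a power of $g$. Hence $\langle z\rangle=\langle g^{n/p}\rangle$, which proves (iii).
\end{proof}

Applying part (i) to the group induced by a nilpotent group on each of its orbits, we obtain the next statement.

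\begin{lem}\label{l: orbits}
If $g\in S_n$ has distinct type, then every nilpotent subgroup of $S_n$ that contains $g$ has the same orbits as $g$.\qed
\end{lem}

\begin{prop}\label{p: join}
Let $g\in S_n$ have distinct type, and let $H\leq S_n$ be generated by a non-empty family of nilpotent subgroups, each containing $g$. Then $H$ is nilpotent.
\end{prop}

\begin{proof}
Again we use induction and assume that $n>1$. The hypothesis on $H$ passes to the group that it induces in any action in which $g$ has distinct type.

By Lemma~\ref{l: orbits}, $H$ has the same orbits as $g$. If there are several, then by induction $H$ induces a nilpotent group on each, and $H$ embeds in the direct product of these groups. So we may suppose that $g$ is an $n$-cycle.

Let $p$ be any prime dividing $n$. By Lemma~\ref{l: centre}(iii), the element $z=g^{n/p}$ is central in every member of the family, and hence in $H$. Thus $H$ acts on the $n/p$ orbits of $z$, with kernel $K$, say. An element of $K$ acts on each of these orbits as a power of $z$, so $K$ is a $p$-group. Also, $g$ induces an $(n/p)$-cycle, so $H/K$ is nilpotent by induction. The preimage of the Sylow $p$-subgroup of $H/K$ is therefore a normal Sylow $p$-subgroup of $H$.

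Finally, Lemma~\ref{l: centre}(ii), applied to $H/K$, shows that every prime divisor of $|H|=|K|\,|H/K|$ divides $n$. So all the Sylow subgroups of $H$ are normal.
\end{proof}

For $g$ of distinct type, let $N_g$ be the group generated by \emph{all} the nilpotent subgroups of $S_n$ that contain $g$. By Proposition~\ref{p: join}, it is the only maximal nilpotent subgroup containing $g$. The members of $\M$ are exactly the groups $N_g$. It remains to see that they cover $S_n$, and for this we streamline the idea of \cite[Proposition 2.5]{GKS}.

\begin{prop}\label{p: cover}
Every $h\in S_n$ lies in a nilpotent subgroup that contains an element of distinct type.
\end{prop}

\begin{proof}
Sort the cycles of $h$ by the odd part $m$ of their length. For each $m$ that occurs, let the corresponding lengths be $ms_1,\dots,ms_k$, where the $s_i$ are powers of $2$, and put $r=s_1+\dots+s_k$. A Sylow $2$-subgroup $P$ of $S_r$ contains a conjugate of every $2$-element of $S_r$. So it contains an element $u$ with cycle lengths $s_1,\dots,s_k$, and an element $v$ whose cycle lengths are the distinct powers of $2$ in the binary expansion of $r$.

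Let $c\in S_m$ be an $m$-cycle, and let the nilpotent group $L_m=\langle c\rangle\times P$ act coordinatewise on $\{1,\dots,m\}\times\{1,\dots,r\}$. As $m$ is odd, $(c,u)$ has cycle lengths $ms_1,\dots,ms_k$, while $(c,v)$ has distinct cycle lengths, all with odd part $m$.

The direct product of the groups $L_m$ acts on the disjoint union of their domains, which has $n$ points. This nilpotent group contains an element with the cycle type of $h$ and an element of distinct type. A suitable conjugate of it contains $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
By Proposition~\ref{p: cover}, $\M$ covers $S_n$. Any cover by maximal nilpotent subgroups must include $N_g$ in order to cover $g$, so it contains $\M$. An arbitrary nilpotent cover becomes such a cover, with no increase in size, when each member is enlarged to a maximal nilpotent subgroup. Hence $\M$ is minimal, and it is the only minimal cover by maximal nilpotent subgroups.
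\end{proof}

\section{Sizes of nilpotent covers of symmetric groups}\label{s: count}

We turn to the corollaries. For $T\in\DP(n)$, let $\M_T$ be the set of groups $N_g$ with $g$ of cycle type $T$.

\begin{proof}[Proof of Corollary~\ref{c: classes}]
Since $x^{-1}N_gx=N_{x^{-1}gx}$, each $\M_T$ is a conjugacy class of subgroups. So $\M$ is normal and has at most $|\DP(n)|$ classes. On the other hand, Lemma~\ref{l: orbits} shows that every nilpotent cover has, for each $T\in\DP(n)$, a member whose orbit sizes are the parts of $T$. These members are pairwise non-conjugate, so every normal nilpotent cover has at least $|\DP(n)|$ classes.
\end{proof}

Only the numerical formula calls for the structure of $N_g$. This was found in \cite[Proposition 2.4]{GKS}, and it too follows quickly from Lemma~\ref{l: centre}.

\begin{lem}\label{l: structure}
Let $g\in S_n$ have distinct type. Then $N_g$ is the direct product of the groups that it induces on the orbits of $g$. Suppose that such an orbit has size $t=q_1\dotsb q_\ell$, where the $q_i=p_i^{a_i}$ are powers of different primes. Then it can be identified with $\prod_i\Z/q_i\Z$ so that the induced group is $P_1\times\dots\times P_\ell$, acting coordinatewise, where $P_i$ is a Sylow $p_i$-subgroup of $\Symm(\Z/q_i\Z)$.
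\end{lem}

\begin{proof}
Identify the orbit with $\Z/t\Z$ so that $g$ acts as $x\mapsto x+1$. We claim that $N_g$ permutes the congruence classes modulo $d$ for every divisor $d$ of $t$. For $d=t$ this follows from Lemma~\ref{l: orbits}. Suppose that it holds for $d$, and let $p$ be a prime dividing $d$. By Lemma~\ref{l: centre}(iii), the group induced on $\Z/d\Z$ commutes with $x\mapsto x+d/p$. It therefore permutes the orbits of this map, which are the classes modulo $d/p$. The claim follows.

Thus $N_g$ acts coordinatewise on $\Z/t\Z=\prod_i\Z/q_i\Z$. By Lemma~\ref{l: centre}(ii), the group induced on the $i$th coordinate lies in a Sylow $p_i$-subgroup $P_i$. So $N_g$ is contained in the direct product, over all orbits, of the groups $P_1\times\dots\times P_\ell$. This product is nilpotent, so it equals $N_g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: count}]
For each $N\in\M$, choose one $g$ of distinct type with $N=N_g$. If two chosen elements $g$ and $g'$ generate a nilpotent group, then a maximal nilpotent subgroup containing that group equals both $N_g$ and $N_{g'}$, so $g=g'$. Hence $\sigma_N(S_n)\geq|\M|=\Sigma_N(S_n)$, and equality follows.

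To find $|\M|$ we count elements of distinct type. First let $p$ be a prime. Define groups $W_a$ of degree $p^a$ as follows: $W_0$ is trivial, and if $W_{a-1}$ acts on $Y$, then $W_a=C_p\wr W_{a-1}$ consists of the permutations
\[
(x,y)\longmapsto (x+f(y),\,y^w)
\]
of $\Z/p\Z\times Y$, where $w\in W_{a-1}$ and $f\colon Y\to\Z/p\Z$. The order of $W_a$ is $p^e$, where $e=(p^a-1)/(p-1)$. This is the $p$-part of $(p^a)!$, so $W_a$ is a Sylow $p$-subgroup of $S_{p^a}$. The displayed permutation can be a $p^a$-cycle only if $w$ is a $|Y|$-cycle. In that case its $|Y|$th power adds $\sum_y f(y)$ to the first coordinate, so it is a $p^a$-cycle exactly when this sum is non-zero. By induction, the proportion of $p^a$-cycles in $W_a$ is $(1-1/p)^a$, so their number is $\nu(p^a)/p^a$.

In the notation of Lemma~\ref{l: structure}, an element of $P_1\times\dots\times P_\ell$ is a $t$-cycle exactly when its $i$th component is a $q_i$-cycle for every $i$. This group therefore contains $\nu(t)/t$ cycles of length $t$. An element of a group in $\M_T$ has cycle type $T$ exactly when it acts as a single cycle on every orbit of that group. So each member of $\M_T$ contains $\prod_{t\in T}(\nu(t)/t)$ elements of type $T$. There are $n!/\prod_{t\in T}t$ such elements in $S_n$, and each lies in just one member of $\M_T$. Hence
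\[
|\M_T|=\frac{n!}{\prod_{t\in T}\nu(t)}.
\]
The classes $\M_T$ are disjoint by Lemma~\ref{l: orbits}, and summing over $T$ gives the formula.
\end{proof}

\section{Nilpotent and Sylow covers in earlier work}\label{s: earlier}

The only earlier proof of Theorem~\ref{t: main} that we know is the original one, and we have kept its plan of using elements of distinct type to force the members of the cover. That proof has four steps.
\begin{enumerate}
\item The statement of our Lemma~\ref{l: orbits} is proved prime by prime, from the base-$p$ description of the orbits of Sylow subgroups of symmetric groups \cite[Lemma 2.1]{GKS}.
\item A $p^a$-cycle is shown to lie in only one Sylow $p$-subgroup of $S_{p^a}$. This rests on the quoted result that the $p^a$-cycles in such a subgroup are conjugate under its normalizer \cite[Lemma 2.2]{GKS}.
\item A calculation in coordinates identifies the maximal nilpotent subgroup that contains a given cycle of arbitrary length \cite[Lemma 2.3]{GKS}.
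\item Equal cycle lengths are merged repeatedly, and the process is then reversed to locate each cycle type in one of the groups just described \cite[Proposition 2.5]{GKS}.
\end{enumerate}
Lemma~\ref{l: centre} and Proposition~\ref{p: join} replace the first three steps, together with the facts about Sylow subgroups on which they rely. Proposition~\ref{p: cover} reaches the same partition as the fourth step, but does so in one move and without identifying a maximal subgroup. For Corollary~\ref{c: count}, the proof in \cite{GKS} computes the normalizer of $N_g$ and quotes the order of a Sylow normalizer. Counting cycles avoids both.

Several of our tools are familiar from other settings. Passing to the orbits of a central subgroup is a standard way to argue by induction about nilpotent permutation groups; see, for instance, Crestani and Spiga \cite[Section 4]{CS}. Lemma~\ref{l: centre}(ii) and the product structure of transitive nilpotent groups are classical; see Suprunenko \cite{Sup}, or Roney-Dougal and Tracey \cite[Section 2.3]{RT} for a recent account. The block systems in the proof of Lemma~\ref{l: structure} are standard for groups with a regular cyclic subgroup, and are used for $p$-groups by Dobson \cite[Section 5]{Dob}. The groups $W_a$, and the test for an element of $W_a$ to be a full cycle, are also well known.

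There is parallel work on covering the $p$-elements of a group by Sylow $p$-subgroups. Mar\'oti, Mart\'inez and Moret\'o \cite[Section 4]{MMM} give an inductive proof, using nested block structures, of the known fact that a permutation whose cycle type is given by the base-$p$ expansion of $n$ lies in just one Sylow $p$-subgroup of $S_n$. This offers another route to the second step above, but it concerns only $p$-subgroups. The Sylow analogue of our double count appears in \cite[Section 2]{MMM}. The $p$-elements of $S_n$ that lie in just one Sylow $p$-subgroup are classified in \cite[Theorem C]{MMM} for $p=2$, and by Mart\'inez Madrid \cite{Mar} in general. None of these results is needed above.

\end{document}
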